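\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\title[Units in Kummer towers]{Units in Kummer Towers and Chebyshev's Theorem on Integration in Finite Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

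\begin{document}

\begin{abstract}
We determine, up to a group of bounded rank, the units of the covers $U_n$ of a complex affine curve $U$ obtained by adjoining the $n$-th roots of its units. They come from the functions $1-w^{1/n}$, where $w$ runs over the finitely many nonconstant solutions of the unit equation on $U$. As a consequence, Chebyshev's theorem on binomial differentials extends to products of any number of fixed factors, with finitely many exceptional exponents modulo the integers. We also obtain the rank of the cuspidal group of generalized Fermat curves up to a periodic function. The proof uses Frobenius lifts modulo $p^2$ and is effective.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a classical problem of integration in finite terms. Given distinct complex numbers $a_1,\ldots,a_m$, for which rational exponents $s_i$ and which polynomials $q$ is
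\begin{equation}\label{eq:int}
\int q(x)\,(x-a_1)^{s_1}\cdots(x-a_m)^{s_m}\,dx
\end{equation}
an elementary function? Negative integer exponents are allowed, so that the integrand may have poles.

Chebyshev \cite{Ch} treated two factors in 1853: for $q=1$, the integral is elementary if and only if one of $s_1$, $s_2$, $s_1+s_2$ is an integer. In each of these cases the substitution $w=y^n$, for a suitable homography $w$ of $x$, makes the integrand rational. With three factors or more, the answer depends on whether certain divisors are torsion in the Jacobian of a cyclic cover of the line. This can be decided for one integral at a time \cite{Ri,Co}. But the genus of the cover grows with the denominator of the exponents, and to our knowledge no description valid for all denominators has been available.

The difficulty is to know which logarithms can occur, that is, to find the units of the cover. For $m=2$ this was done by Rohrlich \cite{Ro}, who determined the functions on a Fermat curve with zeros and poles at the cusps. We solve both problems for every $m$, up to finitely many exponents modulo $\Z^m$. There are two main statements.

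\vskip2mm
\noindent
\textbf{Units in Kummer towers.} Let $U$ be a smooth connected affine curve over $\C$, and let $U_n$ be the cover obtained by adjoining the $n$-th roots of all units of $U$. If $U$ has genus zero, every finite abelian \'etale cover of $U$ is dominated by some $U_n$. Call a unit \emph{primitive} if it is not a proper power. Let $\cW$ be the set of primitive units $w$ such that $1-w$ is also a unit. This set is finite, and if $y^n\in\cW$ then $1-y$ is a unit of $U_n$. We show that there is essentially no other way to gain units in the tower.

\vskip3mm
\noindent
\textbf{Theorem 1.} \textit{There is an integer $n_0$ such that, for every $n$, the units of $U_{\gcd(n,n_0)}$ and the functions $1-y$ with $y^n\in\cW$ generate a subgroup of finite index of $\cO(U_n)^*$. Moreover,
$$
\rank\,\cO(U_n)^*/\C^*=\frac{\#\cW}{2}\,n+\beta(n)
$$
for a periodic function $\beta$.}
\vskip3mm

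To prove this, we split the logarithmic differentials of units into eigenspaces, indexed by rational exponents, and we reduce them modulo a prime $p$ much smaller than $n$. An exponent of large order has conjugates which lie very densely along a line. A Frobenius lift modulo $p^2$ stretches this line by the factor $p$, and does not increase the dimension of the sum of nearby eigenspaces. It follows that one differential form persists along a long segment, except for exact terms picked up near lattice points. For degree reasons, this happens only when the line comes from an element of $\cW$.

\vskip2mm
\noindent
\textbf{Application to integration in finite terms.} Take $U=\C\setminus\{a_1,\ldots,a_m\}$. The elements of $\cW$ have the form $w=c\prod(x-a_i)^{e_i}$ and have degree at most $m-1$. Together with Liouville's theorem, our description of the units gives the following.

\vskip3mm
\noindent
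\textbf{Theorem 2.} \textit{Fix $a_1,\ldots,a_m$. For all $s\in\Q^m$ outside finitely many classes modulo $\Z^m$, and for all $q\in\C[x]$, the integral \eqref{eq:int} is elementary if and only if it is algebraic, or is the sum of an algebraic function and of an integral
$$
\int w^{a}Q(w)\,dw,\qquad Q\in\C(w),\quad a\in\Q,
$$
where $w=c\prod(x-a_i)^{e_i}$ belongs to $\cW$ and $s_i\equiv ae_i \bmod \Z$ for all $i$.}
\vskip3mm

The last integral becomes rational under a substitution $w=y^n$. For $m=2$ the congruences are exactly the three conditions of Chebyshev. For $m\ge3$ a finite exceptional set cannot be avoided (Example 2). If the $a_i$ are rational of height at most $H$, the exceptional denominators are bounded by a polynomial in $\log H$ which depends only on $m$.

\vskip2mm
\noindent
\textbf{Related results.} Masser and Zannier \cite{MZ} studied elementary integrability when the \emph{coefficients} of the integrand vary in a one-parameter family. Here the coefficients are fixed and the \emph{exponents} vary. The question of which covers have a finite cuspidal group, as in the Manin--Drinfeld theorem, is considered in \cite{Sc,MR,BM}. The parallel problem for abelian varieties, on Mordell--Weil groups in abelian towers, is the subject of \cite{Fa} and of the recent preprint \cite{MW}. Subsection 3.4 contains a comparison.

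Some of our tools are well known. Reduction modulo $p^2$ and Frobenius lifts were applied to torsion points on curves by Raynaud \cite{Ra} and Coleman \cite{Col}. The homomorphism $\ell$ of Subsection 2.4 is the reduction of Buium's $\delta$-character of the multiplicative group \cite{Bu}, and the comparison of local lifts is that of Deligne and Illusie \cite{DI}. The use of all conjugates of a character is standard in rank computations \cite{Sh,Fa}.

\vskip2mm
\noindent
\textbf{Organization.} Section 2 deals with units. After fixing notation in Subsections 2.1 and 2.2, we give the precise form of Theorem 1 in Subsection 2.3. Its proof occupies Subsections 2.4 to 2.6. In Section 3 we deduce Theorem 2, bound the exceptional set and compute the ranks of some groups of divisor classes. We end with a comparison with earlier work and two remaining questions.

\section{Units in Kummer towers}

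\subsection{Notation and cyclotomic forms}

Let $X$ be a smooth connected projective curve of genus $g$ over $\C$, let $S\subset X$ be finite and nonempty, and put
$$
U=X\setminus S,\qquad \chi=2g-2+\#S,\qquad \Lambda=\cO(U)^*/\C^*.
$$
We identify $\Lambda$ with the lattice of principal divisors in $\Z^S$. We assume that its rank $r$ is positive, since otherwise the tower is trivial. In particular $\chi\ge0$. We give $\R^S$ the norm
$$
|y|=\frac12\sum_{P\in S}|y_P|.
$$
If $y$ has degree zero, $|y|$ is the degree of $\max(y,0)$. Thus $|\Div w|=\deg w$ for a unit $w$, and distinct points of $\Lambda$ are at distance at least $1$.

Choose units $u_1,\ldots,u_r$ whose divisors form a basis of $\Lambda$, and compatible roots of them. This defines algebraic functions $u^s$ for $s\in\Lambda_\Q$, with $u^{s+s'}=u^su^{s'}$, where $u^s$ has the rational divisor $s$. The \emph{order} of $s$ is its order in $\Lambda_\Q/\Lambda$. We have
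$$
\cO(U_n)=\bigoplus_{s\in\frac1n\Lambda/\Lambda}u^s\,\cO(U).
$$
A function on $X$ which has a unit as a power is itself a unit. So, by Kummer theory, $U_n$ is connected, and the summands above are the eigenspaces of its Galois group $G_n$ over $U$. We write $X_n$ for the smooth completion of $U_n$, and $\Lambda_n=\cO(U_n)^*/\C^*$.

For $s\in\frac1n\Lambda$, let $\cE(s)$ be the space of forms in $u^s\Omega^1(U)$ which are $\C$-linear combinations of forms $df/f$ with $f\in\cO(U_n)^*$. Taking residues shows that $f\mapsto df/f$ is injective on $\Lambda_n\otimes\C$. Hence
\begin{equation}\label{eq:dec}
\Lambda_n\otimes\C\simeq\bigoplus_{s\in\frac1n\Lambda/\Lambda}\cE(s).
\end{equation}
Taking norms shows that $\cE(s)$ does not depend on $n$. Since the representation \eqref{eq:dec} of $G_n$ is defined over $\Q$,
\begin{equation}\label{eq:conj}
\dim\cE(js)=\dim\cE(s)\qquad\text{if $j$ is prime to the order of $s$.}
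\end{equation}

For a nonconstant unit $w$, let $T(w)=\C^*\setminus w(U)$ be its finite set of omitted values. Thus $\cW$ consists of the primitive units with $1\in T(w)$. By the Riemann--Hurwitz formula these have degree at most $\chi$ (see \cite{Ma}), so $\cW$ is finite. It is stable under $w\mapsto1/w$.

Let $w\in\cW$, $y^n=w$ and $a=j/n$ with $0<j<n$. Then
\begin{equation}\label{eq:cyc}
\frac{w^{a-1}\,dw}{w-1}=\sum_{\zeta^n=1}\zeta^j\,\frac{d(y-\zeta)}{y-\zeta},
\end{equation}
and each $y-\zeta$ is a unit of $U_n$. We call \eqref{eq:cyc} a \emph{cyclotomic form}. Let $\cE_0(s)\subset\cE(s)$ be the span of the cyclotomic forms with $a\Div w\equiv s\bmod\Lambda$.

If $w$ is any primitive unit and $c\in T(w)$, then $w/c\in\cW$. The corresponding forms have different poles, so
\begin{equation}\label{eq:lower}
\dim\cE_0(a\Div w)\ge\#T(w)\qquad(a\in\Q\setminus\Z).
\end{equation}

\subsection{Good primes}

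For a prime $p$, let $k=\overline{\F}_p$, let $R$ be its ring of Witt vectors, with Frobenius $\sigma$, and let $K=R[1/p]$. Suppose that, for some isomorphism $\overline K\simeq\C$, the pair $(X,S)$ comes from a smooth projective curve $\cX$ over $R$ and a union $\cS$ of disjoint sections. Put $\cU=\cX\setminus\cS$. We denote reduction modulo $p$ by a bar, and we identify $S$ with its reduction.

The divisor of a unit of $U$ is defined over $K$. By Hilbert's Theorem 90, the unit is proportional to a function defined over $K$. After multiplication by a power of $p$, it becomes a unit of $\cU$. We always normalize units in this way, which changes neither $U_n$ nor the spaces $\cE(s)$.

We say that $p$ is \emph{good} if $p>2$ and there is such a model with the following property: for each nonconstant unit $w$ of degree at most $2\chi+7$, the set $T(\bar w)=k^*\setminus\bar w(\overline U)$ has at most $\#T(w)$ elements. The other primes are \emph{bad}.

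\begin{lemm}\label{lem:good}
There are only finitely many bad primes.
\end{lemm}

\begin{proof}
Up to constants, the last condition involves finitely many units. The curve, the points of $S$ and these units have a model over a finitely generated subring $B\subset\C$. After localizing $B$, we may assume that $B$ is smooth over $\Z$, that the curve is smooth and projective, that the sections are disjoint, and that our units are invertible away from the sections. By Chevalley's constructibility theorem, we may also assume that each of them omits the same number of values on all geometric fibres.

For all but finitely many $p$, the scheme $\Spec B$ has a $k$-point. Choose \'etale coordinates there, and lift their values to elements of $R$ which are algebraically independent over $\Q$. This gives an embedding $B\to R$, which extends to an isomorphism $\C\simeq\overline K$.
\end{proof}

We shall use twice the following standard fact \cite[Appendix]{Ka}.
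\begin{itemize}
\item[$(*)$] If $p>2$ and $\mathcal A$ is an abelian scheme over $R$, then reduction modulo $p$ is injective on the torsion subgroup of $\mathcal A(R)$.
\end{itemize}

\subsection{The finiteness theorem}

Let $b$ be the number of bad primes.

\begin{theo}\label{th:1}
\begin{enumerate}[1.]
\item There is an effectively computable constant $A$, depending only on $g$ and on the lattice $\Lambda\subset\Z^S$, such that
$$
\cE(s)=\cE_0(s)
$$
whenever the order of $s$ is at least $A(1+b)^A$.
\item There is an integer $n_0$ such that, for every $n$, the units of $U_{\gcd(n,n_0)}$ and the functions $1-y$ with $y^n\in\cW$ generate a subgroup of finite index of $\cO(U_n)^*$. The function $\beta(n)=\rank\Lambda_n-\frac12\#\cW\cdot n$ is periodic.
\end{enumerate}
\end{theo}

We call $s$ \emph{sporadic} if $\cE(s)\ne\cE_0(s)$. The first statement says that the sporadic exponents form finitely many classes modulo $\Lambda$.

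\vskip2mm
\noindent
\textit{Example 1 (Fermat curves).} Let $U=\PP^1\setminus\{0,1,\infty\}$, so that $X_n$ is the Fermat curve of degree $n$. Here $\chi=1$, and $\cW$ consists of $x$, $1-x$, $x/(x-1)$ and their inverses. The theorem gives $\rank\Lambda_n=3n+\beta(n)$. There are $3n$ cusps, and by \cite{Ro} the rank is in fact $3n-1$.

\subsection{Frobenius relations between the eigenspaces}

Fix $n$ and a good prime $p\nmid n$. Let $F=k(\overline X)$, and let $\Omega_F$ be its space of differentials. For $y\in\R^S$, viewed as a real divisor on $\overline X$, put
\begin{align*}
L(y)&=\{h\in F:\ \Div h+y\ge0\},\\
\Omega(y)&=\{\omega\in\Omega_F:\ \Div\omega+S+y\ge0\},
\end{align*}
both sets containing $0$. We set $y_P=0$ for $P\notin S$. A map between $k$-vector spaces is \emph{$p$-linear} if it is additive and semilinear for $c\mapsto c^p$.

\begin{prop}\label{prop:frob}
There exist a $p$-linear map $\omega\mapsto\omega^{[p]}$ from $\Omega_F$ to itself, and $p$-linear maps $\delta_P:\Omega_F\to F$ for $P\in\overline X(k)$, with the following property. For every $s\in\frac1n\Lambda\setminus\Lambda$ there are a $k$-subspace $M(s)\subset\Omega(s)$ of dimension $\dim\cE(s)$ and a $p$-linear map $h_s:M(s)\to F$ such that
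\begin{enumerate}[(a)]
\item $\ord_P\big(h_s(\omega)-\delta_P(\omega)\big)\ge-p\,s_P$ for all $\omega\in M(s)$ and all $P\in\overline X(k)$;
\item the map $\omega\mapsto\omega^{[p]}-d\,h_s(\omega)$ sends $M(s)$ onto $M(ps)$.
\end{enumerate}
\end{prop}

What matters is that $\omega^{[p]}$ and $\delta_P(\omega)$ do not depend on $s$. Note also that $M(s)$ is attached to the vector $s$, not only to its class modulo $\Lambda$.

\begin{proof}
\emph{Reduction of the cover.} For each $P\in\overline X(k)$, choose a local equation $t_P$ of a section of $\cX$ through $P$, taking the section in $\cS$ when $P\in S$. Let $\cX_n$ be the normalization of $\cX$ in the extension generated by the $u_i^{1/n}$, and let $\cU_n$ be the inverse image of $\cU$.

Each $u_i$ is a power of $t_P$ times a unit of $R[[t_P]]$, and such a unit is an $n$-th power. So the completed local ring of $\cX_n$ at a point over $P$ is $R[[z]]$, with $z^e=t_P$ for some $e\mid n$. It follows that $\cX_n$ is smooth over $R$, and that $\cX_n\setminus\cU_n$ is a union of disjoint sections. The special fibre is connected, because the generic fibre is geometrically connected. Its function field is
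$$
F_n=\bigoplus_{s\in\frac1n\Lambda/\Lambda}\bar u^sF.
$$
As in Subsection 2.2, we have $\Lambda_n=\cO(\cU_n)^*/R^*$.

\vskip1mm
\emph{The spaces $M(s)$.} Put $N=\Lambda_n\otimes k$, and let $\lambda:N\to\Omega_{F_n}$ be the $k$-linear map induced by $f\mapsto d\bar f/\bar f$. We claim that $\lambda$ is injective.

If $d\bar f=0$, then $\bar f$ is a $p$-th power. As the boundary sections are disjoint, $\Div f=pD$, where $D$ is supported on them and has principal reduction. By $(*)$, applied to the Jacobian of $\cX_n$, the divisor $D$ is principal. So $\lambda$ is injective on $\Lambda_n/p\Lambda_n$. Next, the forms $d\bar f/\bar f$ are fixed by the Cartier operator, which is semilinear for $c\mapsto c^{1/p}$. Take a shortest $k$-linear relation among them, with one coefficient equal to $1$. Applying the operator and subtracting shows that all coefficients lie in $\F_p$. The claim follows.

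Since $p\nmid n$, the module $\Lambda_n\otimes R$ is the direct sum of its eigenmodules under $G_n$. Hence $N=\bigoplus N_s$ with $\dim N_s=\dim\cE(s)$. We define
$$
M(s)=\bar u^{-s}\lambda(N_s)\subset\Omega_F.
$$
The forms in $\lambda(N)$ are regular on $\overline U_n$ and have at most simple poles over $S$. As the cover is tame, this means that $M(s)\subset\Omega(s)$.

\vskip1mm
\emph{Frobenius lifts.} Let $B$ and $B_n$ be the local rings of $\cX$ and $\cX_n$ at the generic points of their special fibres, taken modulo $p^2$. Let $t\in B$ satisfy $d\bar t\ne0$. Then $B$ and $B_n$ are formally \'etale over $(R/p^2)[t]$. So there is a unique ring endomorphism $\phi_t$ of $B_n$ which extends $\sigma$, sends $t$ to $t^p$, and reduces to the $p$-th power map of $F_n$. By uniqueness, it preserves $B$ and commutes with $G_n$. For $f\in\cO(\cU_n)^*$, define $\ell_t(f)\in F_n$ by
\begin{equation}\label{eq:ell}
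\phi_t(f)=f^p\big(1+p\,\ell_t(f)\big).
\end{equation}
Then $\ell_t$ is a $G_n$-equivariant homomorphism to the additive group of $F_n$, and it sends $R^*$ into $k$. We fix one $t$ and write $\ell=\ell_t$.

For $\omega\in\Omega_{F_n}$, put $\omega^{[p]}=(\bar t\,\omega/d\bar t)^p\,d\bar t/\bar t$. The derivation $\theta=t\,d/dt$ satisfies $\theta\circ\phi_t=p\,\phi_t\circ\theta$, since both sides are derivations along $\phi_t$ which agree on $t$. Taking the logarithmic derivative of \eqref{eq:ell} and dividing by $p$, we get
\begin{equation}\label{eq:dell}
d\,\ell(f)=\lambda(f)^{[p]}-\lambda(f).
\end{equation}

We now compare $\phi_t$ with $\phi_{t_P}$. At a point over $P$, the ring $B_n$ embeds in $(R/p^2)((z))$. By uniqueness, $\phi_{t_P}$ is the restriction of $\sum c_jz^j\mapsto\sum\sigma(c_j)z^{pj}$. As $f$ is a power of $z$ times a unit of $R[[z]]$, the function $\ell_{t_P}(f)$ is regular at this point.

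On the other hand, $\phi_t-\phi_{t_P}=pD_P$, where $D_P:F_n\to F_n$ is additive, kills $k$, and satisfies $D_P(xy)=x^pD_P(y)+y^pD_P(x)$. Hence $D_P(x)=(dx/d\bar t)^pD_P(\bar t)$, with $D_P(\bar t)\in F$. Put $\delta_P(\omega)=(\omega/d\bar t)^pD_P(\bar t)$. Then
\begin{equation}\label{eq:reg}
\ell(f)-\delta_P(\lambda(f))=\ell_{t_P}(f)\quad\text{is regular at all points over $P$.}
\end{equation}

\vskip1mm
\emph{Eigenspaces.} Extend $\ell$ to a $p$-linear map $N\to F_n/k$. Let $\Phi$ be the bijection $f\otimes c\mapsto f\otimes c^p$ of $N$. It maps $N_s$ onto $N_{ps}$. For $v\in N$, formula \eqref{eq:dell} becomes
$$
d\,\ell(v)=\lambda(v)^{[p]}-\lambda(\Phi v),
$$
and by \eqref{eq:reg} the function $\ell(v)-\delta_P(\lambda(v))$ is regular over $P$.

Let $v\in N_s$, and write $\lambda(v)=\bar u^s\omega$. By equivariance and $p$-linearity, $\ell(v)$ lies in the eigenspace of $ps$. Since $ps\notin\Lambda$, it has a unique representative $\bar u^{ps}h$ with $h\in F$, and we set $h_s(\omega)=h$. We have
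$$
\lambda(v)^{[p]}=\bar u^{ps}\omega^{[p]},\qquad \delta_P(\lambda(v))=\bar u^{ps}\delta_P(\omega),\qquad d(\bar u^{ps}h)=\bar u^{ps}dh,
$$
the last equality because $\bar u^{ps}$ is a $p$-th power. Dividing by $\bar u^{ps}$ gives (a) and (b).
\end{proof}

\subsection{Propagation along a line}

Call a nonzero vector of $\Lambda$ \emph{short} if its norm is at most $2\chi+7$. An integer vector outside a rational subspace of $\R^S$ cannot be arbitrarily close to it. We can therefore fix $\eta_0\in(0,1/2]$ with the following property: if $V$ is $\Lambda_\R$, or the line spanned by a short vector, then every point of $\Z^S$ within distance $\eta_0$ of $V$ lies in $V$.

For a closed segment $J=[y,y']\subset\Lambda_\R$, we write $|J|=|y-y'|$ for its length and $J^+=\max(y,y')$ for the coordinatewise maximum of its endpoints. Every point of $J$ is $\le J^+$, and $\deg J^+=|J|$. We say that $J$ is \emph{free} if $L(J^+)=0$.

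\begin{lemm}\label{lem:short}
Let $|J|\le\eta_0$, and let $h\in L(J^+)$ be nonzero. Then $h$ is proportional to $\bar u^{-E}$, where $E\in\Lambda$ and $|E-y|\le|J|$ for every $y\in J$.
\end{lemm}

\begin{proof}
Put $E=-\Div h$. The real divisor $J^+-E$ is effective of degree less than $1$, so $E$ is supported on $S$. For $y\in J$ we have $\max(E-y,0)\le J^+-y$, whence $|E-y|\le|J|$. By the choice of $\eta_0$, the vector $E$ lies in $\Lambda_\R$, hence in $\Lambda_\Q$. So it defines a torsion point of the Jacobian of $\cX$ with trivial reduction. By $(*)$, $E\in\Lambda$.
\end{proof}

Let $s$ have order $n>1$, and suppose that $\cE(s)\ne0$. Put $\Gamma=\Lambda+\Z s$, and let $\nu(n)$ be the number of prime factors of $n$. We consider a nonzero vector $\ep\in\Gamma$, a real number $0<\eta\le\eta_0/4$, and a good prime $p\nmid n$, subject to the hypothesis
$$
(H)\qquad\qquad 4^{\nu(n)}\,p^{\chi+1}\,|\ep|\le\eta.
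$$
For $0\le i\le\chi+1$, we define the line $\Delta_i=p^is+\R\ep$ and its subset
$$
\Sigma_i=\{p^i(s+j\ep):\ j\in\Z,\ s+j\ep\text{ has order }n\}.
$$
For a segment $J\subset\Delta_i$, we put
$$
M_i(J)=\sum_{y\in J\cap\Sigma_i}M(y)\ \subset\ \Omega(J^+).
$$

\begin{lemm}\label{lem:dim}
Assume $(H)$. Every segment $J\subset\Delta_i$ of length $\eta$ meets $\Sigma_i$, and
$$
1\le\dim M_i(J)\le\chi+1.
$$
Moreover, $\dim M(y)=\dim\cE(s)$ for all $y\in\Sigma_i$.
\end{lemm}

\begin{proof}
Write $\ep\equiv j_0s\bmod\Lambda$. Then $s+j\ep$ has order $n$ if and only if $1+jj_0$ is prime to $n$. Together with \eqref{eq:conj}, this gives the last assertion.

The condition excludes at most one class of $j$ modulo each prime factor of $n$. By inclusion--exclusion, more than $2^{-\nu(n)}l-2^{\nu(n)}$ of any $l$ consecutive integers satisfy it. By $(H)$, the segment $J$ contains $p^i(s+j\ep)$ for $4^{\nu(n)}$ consecutive values of $j$. So it meets $\Sigma_i$, and $M_i(J)\ne0$.

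Finally, $\deg\lfloor J^+\rfloor\le0$. So $\Omega(J^+)$ is the space of sections of a line bundle of degree at most $\chi$.
\end{proof}

The next statement is the main step of the proof. We write $[J,J']$ for the convex hull of two segments of a line.

\begin{prop}\label{prop:prop}
Assume $(H)$. There are an index $1\le i\le\chi+1$ and a segment $I\subset\Delta_i$ of length $p\eta$ such that
$$
M_i(J)\subset M_i(J')+d\,L\big([J,J']^+\big)
$$
for any two free segments $J,J'\subset I$ of length $\eta$.
\end{prop}

\begin{proof}
Let $\mu_i$ be the minimum of $\dim M_i(J)$ over the segments $J\subset\Delta_i$ of length $\eta$. By Lemma \ref{lem:dim}, the sequence $\mu_0,\ldots,\mu_{\chi+1}$ cannot be strictly decreasing. Choose $i$ with $\mu_i\ge\mu_{i-1}$, and a segment $I_0\subset\Delta_{i-1}$ of length $\eta$ such that $M=M_{i-1}(I_0)$ has dimension $\mu_{i-1}$. We take $I=pI_0$.

Let $J\subset I$ be free of length $\eta$, and let $\omega\in M_{i-1}(p^{-1}J)$. There is a unique function $H_J(\omega)\in F$ such that
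\begin{equation}\label{eq:ML}
\ord_P\big(H_J(\omega)-\delta_P(\omega)\big)\ge-J^+_P\qquad\text{for all }P\in\overline X(k).
\end{equation}
Indeed, write $\omega=\sum\omega_y$ with $\omega_y\in M(y)$ and $y\in p^{-1}J\cap\Sigma_{i-1}$. Then $\sum h_y(\omega_y)$ is a solution by Proposition \ref{prop:frob}(a). Two solutions differ by an element of $L(J^+)=0$.

By uniqueness, $H_J$ is $p$-linear and agrees with $h_y$ on each $M(y)$. By Proposition \ref{prop:frob}(b), the $p$-linear map
$$
\tau_J:M_{i-1}(p^{-1}J)\longrightarrow M_i(J),\qquad\omega\longmapsto\omega^{[p]}-dH_J(\omega),
$$
is well defined and surjective. Consequently,
$$
\mu_i\le\dim M_i(J)\le\dim M_{i-1}(p^{-1}J)\le\dim M=\mu_{i-1}\le\mu_i.
$$
All these are equalities. In particular $M_{i-1}(p^{-1}J)=M$, so the maps $\tau_J$ all have the same source $M$.

Now let $J,J'$ be as in the statement. Every element of $M_i(J)$ has the form $\tau_J(\omega)$ with $\omega\in M$, and
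$$
\tau_J(\omega)=\tau_{J'}(\omega)+d\big(H_{J'}(\omega)-H_J(\omega)\big).
$$
By \eqref{eq:ML}, the difference $H_{J'}(\omega)-H_J(\omega)$ belongs to $L([J,J']^+)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

Let $s$ have order $n$, with $\cE(s)\ne0$. Implied constants depend only on $g$ and $\Lambda\subset\Z^S$, and are effective. Put
$$
\gamma=\frac1{4r(\chi+1)},\qquad x_0=n^{\gamma/(2\chi+2)}.
$$
We assume that $n\ge A(1+b)^A$, with $A$ large enough for the estimates below. Then, for every $x\ge x_0$, the interval $[x,2x]$ contains more than $b+\nu(n)$ primes. So it contains a good prime not dividing $n$. Recall also that $4^{\nu(n)}=n^{o(1)}$.

\subsubsection{Exponents on a short line}

Suppose first that $s\in\Lambda+\Q D$ for some short vector $D$. We may assume that $D=\Div w$ for a primitive unit $w$, and that $s=aD$, where $a$ has denominator $n$. Put $e=|D|=\deg w$. By \eqref{eq:lower}, it suffices to prove that
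\begin{equation}\label{eq:goal}
\dim\cE(s)\le\#T(w).
\end{equation}

Take $\ep=D/n$, $\eta=\eta_0/4$, and a good prime $p\in[x_0,2x_0]$ not dividing $n$. Put $l=4(\chi+e)+1$. Since $n$ is large, $(H)$ holds and $p\eta\ge(l+3)e$. In particular $p>e$, so $\bar w:\overline X\to\PP^1$ is separable and tame. All the lines $\Delta_i$ are equal to $\R D$. Let $i$ and $I$ be given by Proposition \ref{prop:prop}.

Consider a segment $J\subset\R D$ of length at most $4\eta$. By the choice of $\eta_0$, the vector $E$ of Lemma \ref{lem:short} must lie in $\Z D$. Being within $|J|$ of both endpoints, it lies in $J$. So $L(J^+)\subset k[\bar w^{\pm1}]$, and $J$ is free if it avoids $\Z D$.

Cut $I$ into consecutive segments of length $\eta$, discarding the remainder. Among any three consecutive ones, at least one avoids $\Z D$. Hence two successive free segments of the subdivision have a convex hull of length at most $4\eta$. Applying Proposition \ref{prop:prop} repeatedly, we find
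\begin{equation}\label{eq:chain}
M_i(J)\subset M_i(J')+k(\bar w)\,d\bar w
\end{equation}
for any two free segments $J,J'$ of the subdivision. As $|I|\ge(l+3)e$, we can choose them so that, for some integer $j$,
$$
J\subset[jD,(j+1)D],\qquad J'\subset[(j+l)D,(j+l+1)D].
$$

We claim that $M_i(J)\subset k(\bar w)\,d\bar w$. Let $\omega\in M_i(J)$, and let $\omega'\in M_i(J')$ be congruent to it as in \eqref{eq:chain}. Write
$$
\omega=\bar w^{-j}\alpha\,\frac{d\bar w}{\bar w},\qquad\omega'=\bar w^{-j-l}\alpha'\,\frac{d\bar w}{\bar w}.
$$
We have $J^+\le jD+\max(D,0)$, and similarly for $J'$. So the poles of $\alpha$ and $\alpha'$ are bounded by the effective divisor $\Div(d\bar w/\bar w)+S+\max(D,0)$, which has degree $\chi+e$.

Let $\pi=\mathrm{id}-\frac1e\Tr_{F/k(\bar w)}$. This is a $k(\bar w)$-linear projector with kernel $k(\bar w)$. The trace of a function of degree $d$ has degree at most $d$ on $\PP^1$, hence at most $ed$ on $\overline X$. So $\pi\alpha$ and $\pi\alpha'$ have degree at most $(1+e)(\chi+e)$. By \eqref{eq:chain},
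$$
\pi\alpha'=\bar w^{\,l}\,\pi\alpha.
$$
If $\pi\alpha\ne0$, comparing degrees gives $le\le2(1+e)(\chi+e)\le4e(\chi+e)$, which contradicts the choice of $l$. Thus $\alpha\in k(\bar w)$, as claimed.

Now take $y=a'D\in J\cap\Sigma_i$, so that $a'\notin\Z$. Every element of $M(y)$ has the form $Q(\bar w)\,d\bar w/\bar w$ and lies in $\Omega(y)$. Since $\bar w$ is tame, this imposes the following conditions on $Q$. Its poles in $k^*$ are simple, and the whole fibre of $\bar w$ over each of them lies in $S$. Moreover $\ord_0Q\ge-a'$ and $\ord_\infty Q\ge a'$. The rational functions satisfying these conditions form a space of dimension
$$
\#T(\bar w)+\lfloor a'\rfloor+\lfloor-a'\rfloor+1=\#T(\bar w).
$$
Since $p$ is good and $\dim M(y)=\dim\cE(s)$, this proves \eqref{eq:goal}.

\subsubsection{The other exponents}

Suppose now that $s\notin\Lambda+\Q D$ for every short vector $D$. We shall reach a contradiction.

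\begin{lemm}\label{lem:choice}
One can choose $\ep$, $\eta$ and $p$ satisfying $(H)$ and $p\eta\ge2\chi+6$, so that no line $\Delta_i$ passes within $2\eta$ of two points of $\Lambda$ whose difference is a short vector.
\end{lemm}

\begin{proof}
Assume first that the vectors of $\Gamma$ of norm at most $n^{-\gamma}$ are collinear. Since $[\Gamma:\Lambda]=n$, Minkowski's theorem gives a nonzero $\ep\in\Gamma$ with $|\ep|\ll n^{-1/r}$. In particular $|\ep|\le n^{-\gamma}$. Take $\eta=n^{-\gamma}/4$ and $p\in[n^{2\gamma},2n^{2\gamma}]$. Then
$$
p^{\chi+1}|\ep|/\eta\ll n^{-1/(4r)},\qquad p\eta\ge n^\gamma/4,
$$
so the two inequalities hold.

If $y\in\Gamma$ is within $2\eta$ of $\R\ep$, then $|y-j\ep|\le2\eta+|\ep|/2\le n^{-\gamma}$ for some integer $j$, and so $y\in\R\ep$. Hence every point of $\Lambda$ within $2\eta$ of $\Delta_i$ lies on $\Delta_i$. If two such points differed by a short vector $D$, we would have $p^is\in\Lambda+\Q D$. As $p$ is prime to $n$, this would give $s\in\Lambda+\Q D$, which is excluded.

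Assume now that $\Gamma$ contains independent vectors $\ep_1,\ep_2$ of norm at most $n^{-\gamma}$. Let $N_0$ be the number of short vectors, and put $\kappa=1/(2N_0+2)$. The unit circle of the plane $\R\ep_1+\R\ep_2$ is connected and has diameter $2$, so it is not covered by $N_0$ closed balls of radius $\kappa$. It therefore contains a vector $v$ at distance more than $\kappa$ from $D/|D|$, for every short $D$.

Choose $\ep\in\Z\ep_1+\Z\ep_2$ within $n^{-\gamma}$ of $4\kappa^{-1}n^{-\gamma}v$. Take $\eta=\min(\eta_0/4,\kappa/16)$ and $p\in[x_0,2x_0]$. Then $p^{\chi+1}|\ep|\ll n^{-\gamma/2}$, and again the two inequalities hold. We use the inequality
$$
\Big|\frac{y}{|y|}-\frac{y'}{|y'|}\Big|\le\frac{2\,|y-y'|}{|y|},
$$
valid for nonzero vectors of any normed space. It shows first that $\ep/|\ep|$ is within $\kappa/2$ of $v$. If a short vector $D$ were within $4\eta$ of $\R\ep$, it would also show that one of $\pm D/|D|$ is within $8\eta\le\kappa/2$ of $\ep/|\ep|$. This contradicts the choice of $v$, and the lemma follows.
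\end{proof}

With these choices, let $i$ and $I$ be given by Proposition \ref{prop:prop}. The segment $I$ contains two segments of length $\chi+2$ at distance $2$ from each other. Suppose that both come within $2\eta$ of $\Lambda$. The two lattice points so obtained are distinct, and their distance is at most $2\chi+6+4\eta\le2\chi+7$. Lemma \ref{lem:choice} excludes this.

So $I$ contains a segment of length $\chi+2$ at distance more than $2\eta$ from $\Lambda$. By Lemma \ref{lem:short}, all its subsegments of length at most $2\eta$ are free. Choose in it consecutive segments $J_0,\ldots,J_l$ of length $\eta$, with $l\eta\ge\chi+1$. Proposition \ref{prop:prop} gives
$$
0\ne M_i(J_0)\subset M_i(J_1)\subset\cdots\subset M_i(J_l).
$$
A nonzero form $\omega\in M_i(J_0)$ therefore lies in both $\Omega(J_0^+)$ and $\Omega(J_l^+)$. Write $J_l=J_0+y$, where $|y|=l\eta$. Then
$$
\Div\omega+S+J_0^++\min(y,0)\ge0.
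$$
Taking degrees, we get $\chi+\eta-l\eta\ge0$, a contradiction. This proves the first part of the theorem.

\subsubsection{The group of units}

Let $n_0$ be a common multiple of the orders of the sporadic exponents. By \eqref{eq:dec} and \eqref{eq:cyc}, the space $\Lambda_n\otimes\C$ is spanned by $\Lambda_{\gcd(n,n_0)}$ and by the classes of the functions $1-y$ with $y^n\in\cW$. Since $\Lambda_n$ is finitely generated, these generate a subgroup of finite index.

For the rank, put
$$
\rho(s)=\tfrac12\,\#\{w\in\cW:\ s\in\Lambda+\Q\Div w\}.
$$
Two distinct lines $\Q\Div w$ have only finitely many common classes modulo $\Lambda$. The pairs $(w,a)$ and $(1/w,1-a)$ give the same cyclotomic form. The elements of $\cW$ with a given divisor give linearly independent forms. Hence $\dim\cE(s)=\dim\cE_0(s)=\rho(s)$ for all but finitely many classes $s$.

As each $w\in\cW$ is primitive, $\Lambda+\Q\Div w$ contains exactly $n$ classes of $\frac1n\Lambda/\Lambda$. Therefore
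$$
\rank\Lambda_n-\frac{\#\cW}2\,n=\sum_{s\in\frac1n\Lambda/\Lambda}\big(\dim\cE(s)-\rho(s)\big).
$$
Only finitely many classes can contribute to the sum, and each does so exactly when its order divides $n$. So the sum is periodic in $n$. \hfill$\square$

\section{Applications}

\subsection{Elementary integrals}

We use Liouville's theorem in the following form \cite{Ros}. A rational differential $\psi$ on a complex curve $Y$ has an elementary integral if and only if
\begin{equation}\label{eq:liou}
\psi=dv+\sum_jc_j\,\frac{df_j}{f_j},\qquad v\in\C(Y),\quad f_j\in\C(Y)^*,\quad c_j\in\C.
\end{equation}

\begin{theo}\label{th:2}
Let $s\in\Lambda_\Q$ lie outside the finitely many sporadic classes, and let $\omega$ be any regular differential on $U$. Then $\int u^s\omega$ is elementary if and only if
$$
u^s\omega\in d\big(u^s\cO(U)\big)+\cE_0(s).
$$
In particular, if $s\notin\Lambda+\Q\Div w$ for all $w\in\cW$, the integral is elementary only when it is algebraic.
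\end{theo}

\begin{proof}
The condition is sufficient by \eqref{eq:cyc}. Conversely, let $n$ be the order of $s$, and write $\psi=u^s\omega$ in the form \eqref{eq:liou} on $X_n$. Expressing the $c_j$ in a basis of the group they generate, we may assume that they are linearly independent over $\Q$.

At a point $P\in U_n$ the residue of $\psi$ vanishes, so $\sum c_j\ord_Pf_j=0$. Hence the $f_j$ are units of $U_n$. Then $dv$ is regular on $U_n$, and so is $v$. Projecting \eqref{eq:liou} on the eigenspace of $s$, we obtain $\psi\in d(u^s\cO(U))+\cE(s)$. By assumption, $\cE(s)=\cE_0(s)$.
\end{proof}

For $U=\C\setminus\{a_1,\ldots,a_m\}$, the functions $x-a_i$ identify $\Lambda$ with $\Z^m$. Let us also discard the finitely many classes which lie on two distinct lines $\Q\Div w$ with $w\in\cW$. Then $\cE_0(s)$ is zero or is contained in $w^a\,\C(w)\,dw$ for a single $w\in\cW$, and we obtain the statement given in the introduction.

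\vskip2mm
\noindent
\textit{Example 2 (a binomial differential with one pole).} Fix $c\in\C\setminus\{0,1,-1,\frac12,2\}$, and consider
\begin{equation}\label{eq:ex}
\int\frac{x^{s_1}(1-x)^{s_2}}{x-c}\,dx,\qquad s_1,\ s_2,\ s_1+s_2\in\Q\setminus\Z.
\end{equation}
We claim that this is elementary for only finitely many $(s_1,s_2)$ modulo $\Z^2$.

Here $S=\{0,1,c,\infty\}$ and $\chi=2$. The residues over $c$ are nonzero, so the integral is not algebraic. If it is elementary and $s$ has large order, then $s\equiv a\Div w$ for some $w\in\cW$, and $\deg w\le2$. This unit has nonzero order at $0,1,\infty$ and order zero at $c$. Up to inversion and a constant factor, it is therefore one of
$$
x(1-x),\qquad \frac{x}{(1-x)^2},\qquad \frac{x^2}{1-x}.
$$
The fibre $w^{-1}(1)$ must be the single point $c$, so $c$ is a critical point of $w$. This gives $c=\frac12$, $-1$ or $2$, which proves the claim.

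Sporadic exponents do occur. Take $c=-8$ and $(s_1,s_2)=(-\frac13,-\frac12)$. The substitution $x=t^3$ turns \eqref{eq:ex} into a multiple of the classical pseudo-elliptic integral
$$
\int\frac{t\,dt}{(t^3+8)\sqrt{t^3-1}}.
$$
It is elementary: the poles are torsion points of the curve $y^2=t^3-1$, and the holomorphic form $dt/y$ belongs to a different eigenspace.

\subsection{The size of the sporadic set}

Theorem \ref{th:1} reduces the size of the sporadic set to a count of bad primes. We carry this out for rational branch points.

\begin{coro}
Let $U=\C\setminus\{a_1,\ldots,a_m\}$, where the $a_i$ are rational numbers whose numerators and denominators are bounded in absolute value by $H\ge3$. Then every sporadic exponent has order at most $A_m(\log H)^{A_m}$, where $A_m$ is effectively computable from $m$.
\end{coro}

\begin{proof}
The lattice $\Lambda\subset\Z^S$ depends only on $m$, so it suffices to show that $b\ll_m\log H$. We first exclude $2$, and the primes dividing a denominator of some $a_i$ or the numerator of some $a_i-a_j$ with $i\ne j$.

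Next, consider the linearly independent triples $(1,w,w')$, where $w$ and $w'$ are products $\prod(x-a_i)^{e_i}$ of degree at most $2\chi+7$. Their number is bounded in terms of $m$. After clearing denominators, the independence of each triple is witnessed by a nonzero integer minor of size $H^{O_m(1)}$. We exclude the prime factors of these minors. In all, $O_m(\log H)$ primes have been excluded.

Let $p$ be any other prime, let $w$ be a nonconstant product as above, and let $\bar c\in T(\bar w)$. Then $\bar w-\bar c$ is proportional to $\bar w'$, for a product $w'$ of the same degree. By the choice of $p$, the functions $1,w,w'$ are linearly dependent over $\Q$. A primitive integer relation among them reduces to a multiple of the relation just found. So it reads $w-c=c'w'$ with $cc'\ne0$, where $c$ reduces to $\bar c$. Thus every element of $T(\bar w)$ lifts to $T(w)$, and $p$ is good.
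\end{proof}

\subsection{Cuspidal divisors and independence of points}

Units are the same thing as relations between the classes of the points at infinity. So Theorem \ref{th:1} computes the rank of the group generated by these classes.

When $X=\PP^1$, the curve $X_n$ is called the generalized Fermat curve of exponent $n$ branched over $S$. Its \emph{cusps} are the points over $S$. Its \emph{cuspidal group} is the subgroup of the Jacobian generated by the differences of cusps.

\begin{coro}\label{cor:cusp}
Let $X=\PP^1$ and $\#S=m+1\ge3$. The cuspidal group of $X_n$ has rank
$$
(m+1)\,n^{m-1}-\frac{\#\cW}2\,n-1-\beta(n),
$$
where $\beta$ is periodic. If $\#S\ge4$, it is therefore infinite for all but finitely many $n$.
\end{coro}

\begin{proof}
The group $G_n$ has order $n^m$, and its inertia groups have order $n$. So there are $(m+1)n^{m-1}$ cusps. The principal divisors supported on them form the lattice $\Lambda_n$.
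\end{proof}

For cyclic covers of an arbitrary curve, the result takes the following form.

\begin{coro}\label{cor:ind}
Let $u\in\C(X)^*$ not be a proper power, and let $Y_n$ be the smooth projective cover of $X$ defined by $y^n=u$. Let $Z\subset X$ be a finite set of points at which $u\ne0,\infty$, and suppose that $Z$ contains exactly $f$ complete fibres of $u$. Then the $n\,\#Z$ points of $Y_n$ over $Z$ generate a subgroup of $\Pic(Y_n)$ of rank
$$
(\#Z-f)\,n+O(1).
$$
\end{coro}

\begin{proof}
Let $S$ be the union of $Z$ and of the support of $\Div u$, so that $\#T(u)=f$. The principal divisors of $Y_n$ supported over $S$ form a lattice of rank $\sum_{j=0}^{n-1}\dim\cE(\frac jn\Div u)$. By the end of Subsection 2.6, all but a bounded number of the terms are equal to $f$. Finally, $Y_n$ has at most $2\deg u$ points over the zeros and poles of $u$, so omitting them changes the ranks by a bounded amount.
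\end{proof}

\subsection{Comparison with related results}

\subsubsection{Fermat curves and their quotients}

Gross and Rohrlich \cite{GR} showed that certain explicit points have infinite order in factors of the Fermat Jacobians of prime exponent. Coleman, Tamagawa and Tzermias \cite{CTT} determined the cuspidal torsion packet of the Fermat curves, and Arul \cite{Ar} the torsion points on the curves $y^n=x^d+1$. These results are explicit, and the last two cover every point of the curve. They concern one point at a time, on covers with three branch points. In Corollary \ref{cor:ind} the points are fixed on the base, but the curve and the branch locus are arbitrary, and all linear relations are controlled.

\subsubsection{The Manin--Drinfeld property}

Scholl \cite{Sc}, and Murty and Ramakrishnan \cite{MR}, gave criteria for a cuspidal divisor on a given cover to be torsion, in terms of Eisenstein series. Banerjee and Merel \cite{BM} studied the Heisenberg covers of the Fermat curves, which are not abelian over the line. Corollary \ref{cor:cusp} decides the question in all large levels for generalized Fermat curves, whatever the position of the branch points. With four branch points or more, the rank of the cuspidal group is asymptotic to the number of cusps.

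\subsubsection{Mordell--Weil groups}

For abelian varieties \cite{Fa,MW}, the question is whether the rank stays bounded in the tower. For the multiplicative group it does not as soon as $\cW$ is nonempty, and the problem is to identify the families responsible for the growth. We do not use the results of these papers.

\subsection{Conclusion}

Once the singular points of an integrand are fixed, and apart from finitely many exponents modulo the integers, the only logarithms available are those produced by substitutions of Chebyshev's type. These substitutions are indexed by the solutions of the unit equation.

Two questions are not answered here. The first is whether, in genus zero, the order of a sporadic exponent is bounded in terms of $\#S$ alone. Our bound depends on the position of the points, because we need a good prime smaller than a power of $n$. The second is the structure of the units in abelian covers of curves of positive genus which are not obtained from roots of units of $U$.

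\end{document}
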